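\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\varphi}
\newcommand{\s}{\psi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reconstruction from reparametrization invariant norms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frosini and Landi proved that the standard reparametrization invariant norms of
a piecewise monotone function in $C^1_c(\R)$ determine it up to sign,
reparametrization and an arbitrarily small error in total variation, and hence
determine all its reparametrization invariant norms. We give a self-contained
proof of this theorem, with its explicit reconstruction formula. The proof rests
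on four lemmas of one-variable calculus, each a paragraph or two long. We then
show that reconstruction remains possible, as a limit, without piecewise
monotonicity and without compact support.
\end{abstract}

\section{Introduction}

One way to compare two shapes is to describe each by a real function and to
minimize a norm of the difference over all changes of parameter. The uniform
norm leads to the natural pseudo-distance (cf.\ \cite{DoFr}), and other choices
are possible provided that they do not depend on the parametrization
(cf.\ \cite{Al}). With this motivation Frosini and Landi \cite{FrLa} studied the
\emph{reparametrization invariant norms} (\emph{RPI-norms}) of functions on the
line, and singled out a family of them, the \emph{standard} RPI-norms. Their main
result, the Reconstruction Theorem, says that for a piecewise monotone
$\p\in C^1_c(\R)$
\begin{enumerate}
\item the standard RPI-norms of $\p$ yield an explicit function $\widehat\p$
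that is arbitrarily close, in total variation, to reparametrizations of $\p$ or
of $-\p$;
\item every RPI-norm takes the same value at $\p$ and at $\widehat\p$.
\end{enumerate}
Baggio \cite{Ba} later showed that not every RPI-norm is a supremum of standard
ones, so the second statement cannot be explained in that way.

The only proof of the theorem known to us is the original one. It passes through
a representation of all standard RPI-norms by series of Dirac deltas, the
existence of optimal sequences of critical points, a case analysis of their
positions, and the construction of diffeomorphisms by gluing quadratic arcs. We
show that none of these steps is needed.

\subsection{The aim and the ideas of this paper}

We keep the strategy of \cite{FrLa}: read the extreme values of $\p$ by perturbing
the weights of an alternating sum, and then interpolate them. The test functions
and the statement of Proposition~\ref{affine} below are also theirs. What changes
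is the way each step is proved.

In Section~\ref{tv} we use a single change of parameter, with speed
$|f'|+\delta$. It lets us write any $f\in C^1_c(\R)$ of small variation as the
difference of two reparametrizations of one fixed function, which bounds every
RPI-norm by the total variation. It also matches any two functions that have the
same sequence of extreme values. This is a variant of the classical
parametrization by arc length; the addition of a small increasing term to gain
invertibility already appears in \cite[Prop.~2.6]{FrLa}.

In Section~\ref{discrete} a substitution shows that the integral defining a
standard RPI-norm is, for the test functions we need, an average of finite sums.
In Section~\ref{rec} we maximize these sums by counting sign changes, as in the
classical alternation argument of Chebyshev approximation. This completes the
proof of the Reconstruction Theorem~\ref{RT}.

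Section~\ref{general}, which is not needed for that proof, removes the hypotheses
of piecewise monotonicity and compact support, a problem left open in
\cite[Section~6]{FrLa}. Section~\ref{end} contains some closing comments. No
result of \cite{FrLa} is used in our proofs. References to its statements follow
the numbering of the arXiv version.

\section{RPI-norms and total variation}\label{tv}

\subsection{Notations and definitions}

The words \emph{increasing} and \emph{monotone} are meant in the weak sense. A
\emph{reparametrization} is an orientation-preserving $C^1$-diffeomorphism of
$\R$. Given $p_0<\dots<p_n$ and $q_0<\dots<q_n$, there is a reparametrization
taking each $p_j$ to $q_j$: integrate a positive continuous function that equals
$1$ outside $[p_0,p_n]$ and has integral $q_j-q_{j-1}$ on each $[p_{j-1},p_j]$.

\begin{defn}[\cite{FrLa}]
The space $AS^1(\R)$ of \emph{almost sigmoidal functions} consists of the
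$C^1$-functions $\R\to\R$ that vanish near $-\infty$ and are constant near
$+\infty$. An \emph{RPI-norm} is a norm on $AS^1(\R)$ such that
$\|\p\circ h\|=\|\p\|$ for every $\p$ and every reparametrization $h$.
\end{defn}

An example is the total variation $V_\p=\int_\R|\p'|$. For $f\in AS^1(\R)$,
$a\in\R$ and $\delta>0$ we set
\begin{equation}\label{u}
u_f(t)=\int_a^t\bigl(|f'(v)|+\delta\bigr)\,dv .
\end{equation}
This is a reparametrization, since its derivative is continuous and at least
$\delta$.

\subsection{The Bounding Lemma}

We first show that the total variation controls every RPI-norm. The sharp constant
is found in \cite[Lemma~2.17]{FrLa}, but any constant will do here.

\begin{lem}[\textbf{Bounding Lemma}]\label{bound}
For every RPI-norm there is a constant $C$ such that $\|f\|\le C\,V_f$ for all
$f\in C^1_c(\R)$.
\end{lem}

\begin{proof}
Fix $T\in C^1_c(\R)$ with $T(t)=t$ on $[0,1]$. By homogeneity it suffices to show
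that $\|f\|\le2\|T\|$ whenever $V_f<1$. Let $[a,b]$ contain the support of $f$,
and choose $\delta$ in \eqref{u} so small that $u_f(b)=V_f+\delta(b-a)\le1$. The
map $u_f+f$ has derivative at least $\delta$, so it too is a reparametrization.
The maps $u_f$ and $u_f+f$ agree outside $(a,b)$, and hence both take $[a,b]$
into $[0,1]$. Therefore
\[
f=T\circ(u_f+f)-T\circ u_f ,
\]
and $\|f\|\le2\|T\|$.
\end{proof}

\subsection{The Matching Lemma}

\begin{defn}
A function $f\in AS^1(\R)$ has \emph{profile} $(y_0,\dots,y_n)$ if there are
points $p_0<\dots<p_n$ such that $f(p_j)=y_j$ for all $j$, $f$ is monotone on each
$[p_{j-1},p_j]$, and $f'=0$ outside $[p_0,p_n]$.
\end{defn}

The next lemma says that the profile is all that an RPI-norm can see.

\begin{lem}[\textbf{Matching Lemma}]\label{match}
Let $f,g\in AS^1(\R)$ have a common profile. Then for every $\eps>0$ there is a
reparametrization $h$ with $V_{f\circ h-g}\le\eps$. Moreover, $\|f\|=\|g\|$ for
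every RPI-norm.
\end{lem}

\begin{proof}
After reparametrizing $f$, we may assume that both functions have the profile
$(y_0,\dots,y_n)$ at the same points $p_0<\dots<p_n$. Take $a=p_0$ in \eqref{u}.
Then
\[
u_f(p_j)=\sum_{i=1}^j|y_i-y_{i-1}|+\delta(p_j-p_0)=u_g(p_j),
\]
so the reparametrization $h=u_f^{-1}\circ u_g$ fixes every $p_j$. Hence
$f\circ h-g$ vanishes outside $[p_0,p_n]$, and $(f\circ h)'$ and $g'$ never have
opposite signs. Differentiating $u_f\circ h=u_g$ gives
$|(f\circ h)'|+\delta h'=|g'|+\delta$. It follows that
\[
V_{f\circ h-g}=\int_{p_0}^{p_n}\bigl|\,|(f\circ h)'|-|g'|\,\bigr|
=\delta\int_{p_0}^{p_n}|1-h'|\le2\delta(p_n-p_0),
\]
which is at most $\eps$ for small $\delta$. Finally, Lemma~\ref{bound} gives
$\bigl|\|f\|-\|g\|\bigr|\le\|f\circ h-g\|\le C\eps$, and $\eps$ is arbitrary.
\end{proof}

\section{A discrete formula for standard RPI-norms}\label{discrete}

We write $\p^*(t)=\p(-t)$.

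\begin{defn}[\cite{FrLa}]
The \emph{standard RPI-norm} associated with a non-zero $\s\in AS^1(\R)$ is
\[
\|\p\|_{[\s]}=\sup_h\left|\int_\R\p^*(t)\,(\s\circ h)'(t)\,dt\right| ,
\]
where $h$ ranges over all reparametrizations.
\end{defn}

We shall use only this formula, and not the fact that it defines a norm. Let
$S(t)=\int_{-\infty}^t\max\{1-|v|,0\}\,dv$. This piecewise quadratic
$C^1$-function rises from $0$ to $1$ on $[-1,1]$. For a non-zero
$m=(m_0,\dots,m_{n-1})\in\R^n$ we set
\[
\s_m(t)=\sum_{i=0}^{n-1}m_i\,S(t-2i).
\]
The following special case of \cite[Thm.~4.9]{FrLa} has a direct proof.

\begin{lem}\label{sum}
For every $\p\in AS^1(\R)$,
\[
\|\p\|_{[\s_m]}=\sup_{\tau_0<\dots<\tau_{n-1}}
\left|\sum_{i=0}^{n-1}m_i\,\p^*(\tau_i)\right| .
\]
\end{lem}

\begin{proof}
Let $k=h^{-1}$. Substituting $t=k(v+2i)$ in the $i$-th term, we get
\[
\int_\R\p^*(t)\,(\s_m\circ h)'(t)\,dt
=\int_{-1}^1\left(\sum_{i=0}^{n-1}m_i\,\p^*\bigl(k(v+2i)\bigr)\right)S'(v)\,dv .
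\]
The points $k(v+2i)$ increase strictly with $i$, and $S'$ is a probability density
on $[-1,1]$. This proves the inequality $\le$.

Conversely, given $\tau_0<\dots<\tau_{n-1}$ and a small $\delta>0$, choose $k$
with $k\bigl(2i\pm(1-\delta)\bigr)=\tau_i\pm\delta$ for all $i$. As $\delta\to0$
we have $k(v+2i)\to\tau_i$ for each $v\in(-1,1)$. By bounded convergence the
integral tends to $\sum_i m_i\,\p^*(\tau_i)$.
\end{proof}

\section{From standard RPI-norms to all RPI-norms}\label{rec}

\begin{defn}[\cite{FrLa}]
A function $\p$ is \emph{piecewise monotone} if it is monotone on each component
of the complement of some finite set, called a \emph{separating set}. The least
cardinality of a separating set is denoted by $l(\p)$. For $n\ge1$ and
$e=(\eps_0,\dots,\eps_{n-1})$, we write $S_n^e$ for the function $\s_m$ with
$m_i=(-1)^i+\eps_i$, and $S_n$ for $S_n^0$.
\end{defn}

The zero function is recognized by the vanishing of its norms. So, throughout this
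section, let $\p\in C^1_c(\R)$ be piecewise monotone and non-zero, and put
$l=l(\p)\ge1$. Take a separating set $t_0<\dots<t_{l-1}$ for $\p^*$, and points
$t_{-1}<t_0$ and $t_l>t_{l-1}$ such that $\p^*$ vanishes outside $[t_{-1},t_l]$.
Set $I_j=[t_{j-1},t_j]$ for $0\le j\le l$.

By the minimality of $l$, the function $\p^*$ is not monotone on the union of two
consecutive intervals $I_j$. Hence there is a sign $s=\pm1$ such that, for
$f=s\,\p^*$,
\[
(-1)^jf\ \text{ is increasing and non-constant on } I_j\qquad(0\le j\le l).
\]
We set $x_j=f(t_j)$, so that $x_{-1}=x_l=0$, and
\[
c=\min_{0\le j\le l}|x_j-x_{j-1}|>0,\qquad r=\frac{c}{2l\max|\p|}.
\]
Since $c\le|x_0|\le\max|\p|$, we have $r\le\frac12$. Note also that
\begin{equation}\label{half}
V_\p=\sum_{j=0}^l(-1)^j(x_j-x_{j-1})=2\sum_{i=0}^{l-1}(-1)^ix_i .
\end{equation}

The key point is that an alternating sum of values of $f$ can come close to
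$V_\p/2$ only by following every oscillation of $f$.

\begin{lem}[\textbf{Alternation Lemma}]\label{alt}
Let $\tau_0<\dots<\tau_{n-1}$, let $\sigma=\pm1$, and put
$A=\sigma\sum_{i=0}^{n-1}(-1)^if(\tau_i)$. Then $A\le V_\p/2$. If $A>V_\p/2-c$,
then $n\ge l$; if in addition $n=l$, then $\sigma=1$ and
$(-1)^if(\tau_i)\le(-1)^ix_i$ for all $i$.
\end{lem}

\begin{proof}
Let $\gamma(t)=\sigma(-1)^{\#\{i\,:\,\tau_i<t\}}$. Integrating $f'$ over the
intervals where $\gamma$ is constant gives $\int_\R\gamma f'=2A$. Thus
\[
V_\p-2A=\int_\R\bigl(|f'|-\gamma f'\bigr),
\]
and the integrand is non-negative. This proves the first claim.

If $\gamma=-(-1)^j$ on the whole interior of some $I_j$, that interval contributes
$2|x_j-x_{j-1}|\ge2c$ to the integral. So, when $A>V_\p/2-c$, every $I_j$ has an
interior point $\xi_j$ with $\gamma(\xi_j)=(-1)^j$. Each of the $l$ disjoint
intervals $[\xi_j,\xi_{j+1})$ must then contain one of the points $\tau_i$, whence
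$n\ge l$. If $n=l$, then $\tau_i\in[\xi_i,\xi_{i+1})\subset I_i\cup I_{i+1}$ for
all $i$, and $\sigma=\gamma(\xi_0)=1$. On $I_i\cup I_{i+1}$ the function $(-1)^if$
takes its maximum at $t_i$.
\end{proof}

We can now compute the norms we need (cf.\ \cite[Lemmas~5.4, 5.6 and 5.7]{FrLa}).

\begin{prop}\label{affine}
The following statements hold:
\begin{enumerate}
\item $\|\p\|_{[S_n]}\le V_\p/2-c$ for $n<l$, and $\|\p\|_{[S_n]}=V_\p/2$ for
$n\ge l$;
\item $\|\p\|_{[S_l^e]}=V_\p/2+\sum_{i=0}^{l-1}\eps_ix_i$ whenever
$\max_i|\eps_i|\le r$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{sum}, $\|\p\|_{[\s_m]}$ is the supremum of
$\sigma\sum_im_if(\tau_i)$ over $\sigma=\pm1$ and $\tau_0<\dots<\tau_{n-1}$. The
upper bounds in 1 therefore follow from Lemma~\ref{alt}. For $n\ge l$,
\eqref{half} shows that $V_\p/2$ is attained by taking $\tau_i=t_i$ for $i<l$ and
the remaining points beyond $t_l$.

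For 2, let $m_i=(-1)^i+\eps_i$ and $B=\sum_im_ix_i=V_\p/2+\sum_i\eps_ix_i$. The
value $B$ is attained for $\sigma=1$ and $\tau_i=t_i$. Consider any other choice,
and let $A$ be as in Lemma~\ref{alt}. Both $|\sum_i\eps_if(\tau_i)|$ and
$|\sum_i\eps_ix_i|$ are at most $lr\max|\p|=c/2$. Hence, if $A\le V_\p/2-c$,
\[
\sigma\sum_im_if(\tau_i)\le A+c/2\le V_\p/2-c/2\le B .
\]
Otherwise Lemma~\ref{alt} gives $\sigma=1$ and $m_if(\tau_i)\le m_ix_i$ for all
$i$, because $m_i$ has sign $(-1)^i$. Again the sum is at most $B$.
\end{proof}

The theorem of Frosini and Landi \cite[Cor.~5.5 and Thm.~5.8]{FrLa} follows at
once.

\begin{thm}[\textbf{Reconstruction Theorem}]\label{RT}
Let $\p\in C^1_c(\R)$ be piecewise monotone and non-zero. Then $l=l(\p)$ is the
least $n$ at which $\|\p\|_{[S_n]}$ takes its largest value, and
$e\mapsto\|\p\|_{[S_l^e]}$ is affine for $\max_i|\eps_i|\le r$. Set
\[
D_i=\frac{\partial\|\p\|_{[S_l^e]}}{\partial\eps_i}(0)\quad(0\le i\le l-1),
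\qquad D_{-1}=D_l=0,
\]
and define the piecewise polynomial $C^1$-function
\begin{equation}\label{hat}
\widehat\p(t)=\sum_{j=0}^{l}\bigl(D_{l-j-1}-D_{l-j}\bigr)\,S(t-2j).
\end{equation}
Then
\begin{enumerate}
\item there is a sign $s$ such that, for every $\eps>0$, some reparametrization
$h$ satisfies $V_{s\p\circ h-\widehat\p}\le\eps$;
\item $\|\p\|=\|\widehat\p\|$ for every RPI-norm on $AS^1(\R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{affine} gives the first two assertions and shows that $D_i=x_i$.
Hence $\widehat\p$ has profile $(x_l,x_{l-1},\dots,x_{-1})$ at the points
$-1,1,\dots,2l+1$. The function $s\p(t)=f(-t)$ has the same profile at the points
$-t_l<\dots<-t_{-1}$. The Matching Lemma~\ref{match} gives 1 and 2.
\end{proof}

\begin{rem}
In the arXiv version of \cite{FrLa} the sum \eqref{hat} stops at $j=l-1$. This is
a slip: the last term $-D_0\,S(t-2l)$ is needed to bring $\widehat\p$ back to
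zero. For $\p(t)=S(t+1)-S(t-1)$, whose total variation is $2$, the shorter sum
gives $S$, whose total variation is $1$.
\end{rem}

\section{Beyond piecewise monotone functions}\label{general}

Now let $\p$ be any function in $AS^1(\R)$. For $y=(y_1,\dots,y_n)\in\R^n$ we put
$y_0=0$ and
\[
P_y(t)=\sum_{j=1}^n(y_j-y_{j-1})\,S(t-2j).
\]
This function has profile $(y_0,\dots,y_n)$, and $V_{P_y}=\sum_j|y_j-y_{j-1}|$.
Consider the set
\[
E_n=\bigl\{\pm\bigl(\p(p_1),\dots,\p(p_n)\bigr):p_1\le\dots\le p_n\bigr\},
\]
which is compact because $\p'$ has compact support, and let $K_n$ be its convex
hull. We use three standard facts (cf.\ \cite[Sections~13, 18 and 32]{Ro}). A
compact convex subset of $\R^n$ is determined by its support function. A convex
function on $\R^n$ attains its maximum over such a set at an extreme point. The
extreme points of the convex hull of a set belong to that set.

By Lemma~\ref{sum}, $\|\p\|_{[\s_m]}$ is the support function of $K_n$ at
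$(m_{n-1},\dots,m_0)$. So the standard RPI-norms of $\p$ determine $K_n$. Choose
an extreme point $y$ of $K_n$ that maximizes $V_{P_y}$ over $K_n$, and set
$\widehat\p_n=P_y$.

\begin{thm}\label{all}
For every $\p\in AS^1(\R)$,
\[
\inf_{s=\pm1,\ h}V_{s\p\circ h-\widehat\p_n}\le V_\p-V_{\widehat\p_n}
\longrightarrow0\qquad(n\to\infty),
\]
and $\|\p\|=\lim_{n\to\infty}\|\widehat\p_n\|$ for every RPI-norm.
\end{thm}

\begin{proof}
The chosen point lies in $E_n$, and $V_{\widehat\p_n}=\max_{y\in E_n}V_{P_y}$.
This tends to $V_\p$ by the description of the total variation through
partitions. So for the first claim it suffices to prove that
\begin{equation}\label{defect}
\inf_{s,\,h}V_{s\p\circ h-P_y}\le V_\p-V_{P_y}\qquad\text{for all }y\in E_n .
\end{equation}
Both sides are even and continuous in $y$. We may thus assume that $y_j=\p(p_j)$
with $p_0<p_1<\dots<p_n$, where $\p=0$ on $(-\infty,p_0]$.

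On each $(p_{j-1},p_j)$ let $w=\lambda_j\max\{\p',0\}$ if $y_j\ge y_{j-1}$, and
$w=\lambda_j\min\{\p',0\}$ otherwise. Here $\lambda_j\in[0,1]$ is chosen so that
$w$ has integral $y_j-y_{j-1}$ on this interval. Put $w=0$ elsewhere. Since $w$
lies between $0$ and $\p'$, we have $\int_\R|\p'-w|=V_\p-V_{P_y}$.

Fix $\eps>0$. Cut $w$ off continuously near the points $p_j$, and rescale it on
each interval so as to restore its integral. This gives a continuous
$\widetilde w$ with $\int_\R|w-\widetilde w|\le\eps$, whose primitive
$\chi\in AS^1(\R)$ has profile $(y_0,\dots,y_n)$. By Lemma~\ref{match} there is an
$h$ with $V_{\chi\circ h-P_y}\le\eps$. Then
\[
V_{\p\circ h-P_y}\le V_{\p-\chi}+\eps\le V_\p-V_{P_y}+2\eps ,
\]
which proves \eqref{defect}.

Finally, if $g\in AS^1(\R)$ equals $L$ near $+\infty$, then $|L|\le V_g$ and
$g-LS\in C^1_c(\R)$. Lemma~\ref{bound} therefore gives
$\|g\|\le(2C+\|S\|)\,V_g$. Applying this to $g=s\p\circ h-\widehat\p_n$ yields
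the second claim.
\end{proof}

\section{Conclusions and open problems}\label{end}

The Reconstruction Theorem comes down to two facts: an RPI-norm of a piecewise
monotone function depends only on its profile, and near the alternating weights
the standard RPI-norms form a linear function whose coefficients are the entries
of that profile. For a general almost sigmoidal function, extreme points take the
place of this linear function.

All our arguments rely on the order of the real line. They do not address the
problem, raised in \cite{FrLa}, of finding a comparable family of norms for
functions on $\R^n$ or on a closed manifold.

\end{document}
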